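\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eend}{\operatorname{end}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
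\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{The generic basis conjecture fails for general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generic cluster characters of a quiver with potential need not span the Caldero--Chapoton algebra, even when the potential is general and the exchange matrix is invertible. This disproves the generic basis conjecture in the form stated by Cerulli Irelli--Labardini-Fragoso--Schr\"oer. With coefficients of full rank, the failure occurs for every quiver which has a certain quiver with ten vertices as a full subquiver, and hence for almost all large quivers.
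\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ever since S.~Fomin and A.~Zelevinsky defined cluster algebras \cite{FZ02}, much of the theory has been driven by the search for bases containing the cluster monomials. One construction comes from the quivers with potential of H.~Derksen, J.~Weyman and A.~Zelevinsky \cite{DWZ08,DWZ10}: one evaluates the cluster character of P.~Caldero and F.~Chapoton \cite{CC06} on a general module of each index. The resulting \emph{generic characters} were studied by G.~Dupont \cite{Dupont}, by C.~Geiss, B.~Leclerc and J.~Schr\"oer \cite{GLS}, who identified them with dual semicanonical bases, and by P.-G.~Plamondon \cite{Plamondon}. F.~Qin \cite{Qin} proved that they form a basis of the upper cluster algebra when the quiver has a reddening sequence and the exchange matrix has full rank. For surfaces, see the work of C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer \cite{GLFS}, and that of the first two of these authors with J.~Wilson \cite{GLW}.

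The \emph{generic basis conjecture} concerns arbitrary quivers, and it has been revised twice. In \cite{GLS}, the generic characters were expected to be a basis of the cluster algebra. Plamondon showed that they need not lie in it, and proposed the upper cluster algebra instead. G.~Cerulli Irelli, D.~Labardini-Fragoso and J.~Schr\"oer expected this to fail as well. They conjectured \cite[Conjecture 1.1]{CLS} that the generic characters are a basis of the \emph{Caldero--Chapoton algebra}, which is the span of the characters of all decorated modules. Linear independence is known in full rank \cite{Plamondon,CLS}. What remains is to decide whether the character of every module is a linear combination of generic ones.

We show that it is not, and that taking the potential general does not help. Let $\Omega$ be the quiver with ten vertices $0$, $0'$, $i$, $i'$ $(1\le i\le 4)$ and arrows
\[
\xymatrix@C=4pc{
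0 \ar[r]^{a_i} & i \ar@<.5ex>[d]^{b_i^s,\ b_i^t}\ar@<-.5ex>[d] \\
0' \ar@<.5ex>[u]^{d^s,\ d^t}\ar@<-.5ex>[u] & i'. \ar[l]^{c_i}
}
\]
It is the square product, in the sense of B.~Keller \cite{Keller}, of a quiver of type $\widetilde D_4$ and the Kronecker quiver. A statement holds for a \emph{general} potential if it holds on a non-empty Zariski-open set defined by finitely many coefficients. Such a set always contains non-degenerate potentials, by the argument of \cite[Corollary 7.4]{DWZ08}.

\begin{theorem}\label{theo::main}
Let $Q$ be a quiver without loops or $2$-cycles which contains $\Omega$ as a full subquiver, and choose geometric coefficients such that the extended exchange matrix has full rank. For a general potential $W$ on $Q$, the generic characters do not span the Caldero--Chapoton algebra. If $W$ is also non-degenerate, then they do not span the upper cluster algebra.
\end{theorem}

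\begin{corollary}\label{coro::main}
\begin{enumerate}
\item There is a quiver with twelve vertices and invertible exchange matrix such that \cite[Conjecture 1.1]{CLS} is false for the Jacobian algebra of a general potential.
\item Fix $r\ge2$. Among the skew-symmetric $n\times n$ integer matrices with entries in $[-r,r]$, consider those for which the conjecture, with principal coefficients, fails for a general potential. Their proportion tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{corollary}

The proof has two ingredients. The first one produces a special module whose character is incompatible with the generic one. For a module $M$ and a real vector $\theta$, let $F_M^\theta$ be the part of largest $\theta$-degree of the $F$-polynomial of $M$. Let $\delta$ be the dimension vector of $\Omega$ equal to $2$ at $0$ and $0'$, and to $1$ elsewhere.

\begin{theorem}\label{theo::faces}
There are vectors $g$ and $\theta$ with $\theta\cdot\delta=0$ such that the following holds for a general potential on $\Omega$. A general projective presentation of weight $g$ has a finite-dimensional cokernel $M$, some other presentation of weight $g$ has a finite-dimensional cokernel $M'$, and
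\[
F_M^\theta=1+y^\delta,\qquad F_{M'}^\theta=1+y^\delta+y^{2\delta}.
\]
\end{theorem}

The reason is geometric. The general quartic potential on $\Omega$ is unique up to a change of arrows, and it has a surface of stable modules of dimension vector $\delta$. These modules also deform in a third direction. The terms of length eight in the potential obstruct that deformation, except along a curve in the surface. The module $M$ lies over a general point, and $M'$ lies over a point of the curve.

The second ingredient rules out cancellation between generic characters. It is a counterpart of the valuative independence of theta functions, due to M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller \cite{CMMM}. We denote the exchange matrix by $B$.

\begin{theorem}\label{theo::vertices}
Let $(Q,W)$ be a quiver with potential without loops or $2$-cycles, and let $\theta\in\bR^n$ have coordinates linearly independent over $\bQ$. If a general presentation of weight $g$ has a finite-dimensional cokernel $M$, write $F_M^\theta=y^{u(g)}$. Then the map $g\mapsto g+Bu(g)$ is injective.
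\end{theorem}

Its proof detects modules by a top Chern class. This idea goes back to W.~Crawley-Boevey's work on general representations of quivers \cite{CB}.

We do not obtain a counterexample with a finite-dimensional Jacobian algebra, which is the setting of \cite{Plamondon}. Nor do we decide whether the span of the generic characters is closed under multiplication.

Section \ref{sect::presentations} deals with presentations and ends with the proof of Theorem \ref{theo::faces}. In section \ref{sect::generic} we recall the generic characters and prove Theorem \ref{theo::vertices}. Theorem \ref{theo::main} and its corollary are proved in section \ref{sect::main}, which closes with an example on four vertices where everything can be computed by hand.

\section{Projective presentations and their cokernels}\label{sect::presentations}

\subsection{General presentations}
We work over $\bC$. Let $Q$ be a quiver without loops or $2$-cycles, with $n$ vertices, and put
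\[
B=(b_{ij}),\qquad b_{ij}=\#(i\to j)-\#(j\to i).
\]
Let $\Lambda$ be the completed Jacobian algebra of a potential $W$, and let $\fm$ be its arrow ideal. Modules are left modules, and paths are composed from right to left. We write $\hom$, $\eend$ and $\ext^1$ for the dimensions of $\Hom$, $\End$ and $\Ext^1$. For finite-dimensional modules, the $3$-Calabi--Yau property \cite{KY} gives
\begin{equation}\label{eq::euler}
\hom(M,N)-\ext^1(M,N)+\ext^1(N,M)-\hom(N,M)=\dimv N\cdot B\,\dimv M .
\end{equation}

A \emph{presentation} is a morphism $f:P'\to P$ between finite direct sums of the projective modules $P_i=\Lambda e_i$. Its \emph{weight} is $g=[P']-[P]\in\bZ^n$. Let $M$ be its cokernel. For a finite-dimensional module $N$, let $\cE(f,N)$ be the cokernel of $\Hom(P,N)\to\Hom(P',N)$. Then $\Ext^1(M,N)\subset\cE(f,N)$, and
\begin{equation}\label{eq::E}
\dim\cE(f,N)-\hom(M,N)=g\cdot\dimv N .
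\end{equation}

We call $g$ \emph{finite} if some presentation of weight $g$ has a finite-dimensional cokernel. By Nakayama's lemma, the condition $\dim M\le r$ depends only on $f$ modulo $\fm^{r+1}$. It is open, and when it holds, $M$ also depends only on this truncation. We may therefore speak of a general presentation of a finite weight, and its cokernel has the smallest possible dimension.

Record the summands $P_i\to0$ of $f$ as a decoration of $M$. The general presentations then give the general points of the \emph{strongly reduced} components of the varieties of decorated modules. These are the components in which the generic codimension of an orbit is $\eend(M)+g\cdot\dimv M$. This yields a bijection between finite weights and strongly reduced components; see \cite[Theorem 1.2]{Plamondon} and \cite[Theorem 1.2 and Section 5]{CLS}. The conventions of \cite{CLS} differ from ours by the duality $D=\Hom_\bC(?,\bC)$.

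\begin{lemma}\label{lemm::top}
Let $M$ be the cokernel of a general presentation of finite weight $g$. Then $g$ is determined by $g+B\,\dimv M$.
\end{lemma}

\begin{proof}
Let $(\nu_i)$ be the decoration, and let $S_i$ be the simple modules. We have $g_i=\ext^1(M,S_i)-\hom(M,S_i)+\nu_i$. By \eqref{eq::euler}, the vector $g+B\,\dimv M$ is the weight of $DM$, with the same decoration, over the opposite algebra. Since $B$ is skew-symmetric, the number $\eend(M)+g\cdot\dimv M$ is unchanged by $D$. Thus $D$ preserves strongly reduced components, and these are determined by their weights.
\end{proof}

\subsection{Extremal quotients}\label{sect::extremal}
The \emph{$F$-polynomial} of a finite-dimensional module $M$ is
\[
F_M=\sum_e\chi(\Gr^eM)\,y^e,
\]
where $\Gr^eM$ is the projective variety of quotients of $M$ with dimension vector $e$. For $\theta\in\bR^n$, write $\theta(M)=\theta\cdot\dimv M$. We call $N$ \emph{semistable} if $\theta(N)=0$ and $\theta\le0$ on all quotients of $N$.

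The following facts are standard; see for instance \cite{BKT}. The submodules $K\subset M$ for which $\theta(M/K)$ is maximal are closed under sums and intersections. Hence there are a smallest quotient $U=M/K$ and a largest quotient $U^+=M/K^+$ on which $\theta$ is maximal. Put $N=K/K^+$. Maximality gives:
\begin{itemize}
\item $\theta>0$ on the non-zero submodules of $U$, and $\theta\ge0$ on the submodules of $U^+$;
\item $\theta\le0$ on the quotients of $K$, and $\theta<0$ on the non-zero quotients of $K^+$;
\item $N$ is semistable, and every semistable quotient of $K$ factors through $N$.
\end{itemize}
In particular, for every semistable module $N'$,
\begin{equation}\label{eq::vanishing}
\Hom(K^+,U^+)=\Hom(K^+,U)=\Hom(N',U)=0 .
\end{equation}
The polynomial $F_M^\theta$ is the sum of the terms of $F_M$ with $\theta\cdot e=\theta(U)$. If $U=U^+$, it is the monomial $y^{\dimv U}$.

\subsection{The quartic potential on $\Omega$}
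For the rest of this section, $Q=\Omega$. The \emph{degree} of a path is the number of arrows $d^s,d^t$ in it. Write $W=W_1+W_2+\cdots$, where $W_k$ has degree $k$, and hence length $4k$.

The term $W_1$ is given by four bilinear forms, the $i$-th one pairing $(d^s,d^t)$ with $(b_i^s,b_i^t)$. If they are non-degenerate, then a linear change of the arrows $b_i^s,b_i^t$ gives
\[
W_1=\sum_{i=1}^4\big(d^tc_ib_i^sa_i-d^sc_ib_i^ta_i\big).
\]
We assume from now on that $W_1$ has this form. It is preserved by $\SL_2$ acting simultaneously on all the superscripts $s,t$. Let $\Lambda_0$ be the graded algebra defined by the cyclic derivatives of $W_1$. Its relations are, for $l\in\{s,t\}$,
\begin{gather}
\sum_ic_ib_i^la_i=0,\qquad a_id^lc_i=0,\label{eq::rel1}\\
d^tc_ib_i^s=d^sc_ib_i^t,\qquad b_i^sa_id^t=b_i^ta_id^s.\label{eq::rel2}
\end{gather}

Let $V=\bC^2$. A \emph{point} $p$ consists of four pairwise non-proportional vectors $v_i\in V$ and a non-zero linear form $\ell$ in $s,t$. Choose linear forms $\alpha_i$ on $V$ with kernel $\bC v_i$. The four endomorphisms $v_i\alpha_i$ of $V$ are traceless, and any three of them are linearly independent. Hence there are non-zero multiples $\gamma_i$ of $v_i$ with $\sum_i\gamma_i\alpha_i=0$. Choose also $(\sigma,\tau)\ne0$ with $\ell(\sigma,\tau)=0$.

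Let $\tO_p$ be the representation of $\Omega$ with $V$ at $0$ and $0'$, with $\bC$ at the other vertices, and with
\[
a_i=\alpha_i,\quad (b_i^s,b_i^t)=(\sigma,\tau),\quad c_i=\gamma_i,\quad (d^s,d^t)=(\sigma\,\mathrm{id},\tau\,\mathrm{id}).
\]
It satisfies \eqref{eq::rel1} and \eqref{eq::rel2}. We derive two modules from it.
\begin{itemize}
\item The module $O_p$ is obtained by setting $d^s=d^t=0$. It has dimension vector $\delta$.
\item The graded $\Lambda_0$-module $L_p$ is $\tO_p\otimes\bC[z]$, with the arrows $d^s,d^t$ multiplied by $z$. Each graded piece is a copy of $O_p$, and $L_p$ is generated by the space $V$ at the vertex $0$ in degree $0$.
\end{itemize}
Let $T_k(p)$ be the trace of $W_k$ on $\tO_p$. Our choices change it only by a non-zero factor.

The vectors of Theorem \ref{theo::faces} will be
\[
g=-2e_0+e_1+e_2+e_3+e_4+e_{1'},\qquad
\theta=-2e_0+2e_{0'}+\sum_{i=2}^4(e_i-e_{i'}).
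\]
Let $f_p$ be the presentation of weight $g$ with target $P_0\otimes V$ given by the five elements
\[
a_i\otimes v_i\quad(1\le i\le4),\qquad \ell(b_1^s,b_1^t)\,a_1\otimes v_2 .
\]
A presentation $P_1\oplus\cdots\oplus P_4\oplus P_{1'}\to P_0\otimes V$ \emph{lies over $p$} if its components of degree $0$ generate the same submodule as these elements. A general presentation of weight $g$ lies over some point.

\begin{lemma}\label{lemm::graded}
The cokernel $M_p$ of $f_p$ over $\Lambda_0$ fits into a graded exact sequence $0\to H\to M_p\to L_p\to0$, where $H$ is concentrated in degrees $0$ and $1$. Moreover:
\begin{enumerate}
\item $\theta<0$ on every non-zero quotient of $H$;
\item $\theta(O_p)=0$, and $\theta<0$ on every quotient of $O_p$ other than $0$ and $O_p$;
\item every non-zero graded submodule of $L_p$ has finite codimension.
\end{enumerate}
\end{lemma}

\begin{proof}
Using $\SL_2$, we may assume that $\ell=t$. Take a path starting at $0$, erase the arrows $b$ and $d$, and record their superscripts. This gives a path in the double of the star $\widetilde D_4$, together with a word in $s,t$. The relations \eqref{eq::rel2} say that $s$ and $t$ commute. The relations \eqref{eq::rel1} become the relations $\sum c_ia_i=0$ and $a_ic_i=0$ of the preprojective algebra $\Pi$ of the star. Let $\Pi_m$ be spanned by the paths of length $m$. Then the degree $k$ part of $\Lambda_0e_0$ is the sum of the spaces $\Pi_me_0\otimes\bC[s,t]_{m'}$ with
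\[
(m,m')=(2k,2k),\ (2k+1,2k),\ (2k+1,2k+1),\ (2k+2,2k+1).
\]
These four spaces lie at the vertices $0$, $i$, $i'$ and $0'$, respectively.

Let $R$ be the quotient of $\Pi e_0\otimes V$ by the submodule generated by the $a_i\otimes v_i$. Then $R_0=V$ and $R_1=\bigoplus_iV/\bC v_i$. The space $R_2$ is the cokernel of $R_0\to R_1$, which is identified with $V$ by the $\gamma_i$. Next, $R_3=\bigoplus_iV/\bC\gamma_i$, and so on. Thus $R$ is periodic: it is $V$ in even lengths and $\bC^4$ in odd lengths, with maps $\alpha_i$ and $\gamma_i$.

Let $R'\subset R$ be generated by the component of $R_1$ at the leaf $1$. The module $M_p$ is the sum of the spaces
\[
\big(R_m\otimes\bC[s,t]_{m'}\big)\big/\big(R'_m\otimes t\,\bC[s,t]_{m'-1}\big).
\]
Setting $t=0$ gives $L_p$. The kernel $H$ is the sum of the spaces $(R/R')_m\otimes t\,\bC[s,t]_{m'-1}$. Now $R/R'$ has dimension one at each of the leaves $2,3,4$ in length $1$, at the centre in length $2$, and at the leaf $1$ in length $3$. It vanishes in lengths at least $4$. So $H$ has dimension $1$ at $2',3',4',0'$ in degree $0$, and dimensions $2,2,3$ at $0,1,1'$ in degree $1$. Each of the lines at $2',3',4'$ maps onto the line at $0'$, and that line generates the part of degree $1$.

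A non-zero quotient of $H$ which vanishes at $0'$ is supported at $2',3',4'$, so $\theta<0$ on it. Any other non-zero quotient retains all three lines at $2',3',4'$, so $\theta\le-3+2<0$ on it. This proves (1).

Consider a submodule of $O_p$ with dimensions $a$ at $0$ and $e$ at $0'$. Let $I\subset I'$ be the sets of indices $i$ for which it is non-zero at $i$ and at $i'$, respectively. The value of $\theta$ on it is
\[
2e-2a-\big|(I'\setminus I)\setminus\{1\}\big|.
\]
If $a=e=0$, the submodule is zero, and if $a=2$, it is $O_p$. If $a=0$ and $e=1$, then $|I'|\le1$. If $a=1$, then $|I|\ge3$ and $e=2$. In these last two cases, and when $a=0$ and $e=2$, the value is at least $1$. This proves (2).

A non-zero vector of $L_p$ at $0$ has a non-zero image at three or more of the vertices $i$, so it generates the whole space at $0'$ in its degree. That space generates all higher degrees. Any non-zero homogeneous vector at another vertex is sent by some path to a non-zero vector at $0$. This proves (3).
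\end{proof}

\subsection{Higher terms of the potential}
We return to the Jacobian algebra $\Lambda$ of $W=W_1+W_2+\cdots$. A \emph{filtered} module has a descending filtration which is preserved by the arrows $a,b,c$ and raised by one by the arrows $d$. Its associated graded module is a $\Lambda_0$-module. Quotients of $P_0\otimes V$ are filtered by the degree of paths.

A \emph{lift of length $j$} at $p$ is a filtered $\Lambda$-module $E$ with $\gr E\cong L_p/z^jL_p$, up to a shift of the grading.

\begin{lemma}\label{lemm::lifts}
Let $M$ be the cokernel of a presentation lying over $p$.
\begin{enumerate}
\item If $M$ is infinite-dimensional, then $M_{\ge2}/M_{\ge2+j}$ is a lift of length $j$ for every $j$.
\item If $M$ is finite-dimensional, then $F_M^\theta=1+y^\delta+\cdots+y^{k\delta}$ for some $k\ge1$, and the largest quotient of $M$ with $\theta=0$ is a lift of length $k$.
\end{enumerate}
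\end{lemma}

\begin{proof}
The module $\gr M$ is a graded quotient of $M_p$. If it is infinite-dimensional, then the kernel lies in $H$, by Lemma \ref{lemm::graded} (3). This gives (1).

Suppose that $M$ is finite-dimensional, and let $E$ be a quotient of $M$. Then $\gr E$ has a filtration whose factors are a quotient of $H$ and quotients of $O_p$. So $\theta(E)\le0$, and equality holds exactly when $\gr E\cong L_p/z^jL_p$ for some $j$. By section \ref{sect::extremal}, there is a largest quotient $N$ with $\theta(N)=0$. It is a lift of some length $k$. We have $k\ge1$, because $M/M_{\ge1}$ is the degree $0$ part of $M_p$, which maps onto $O_p$.

A quotient $E$ of $N$ with $\gr E\cong L_p/z^jL_p$ satisfies $E_{\ge j}=0$. Comparing dimensions gives $E=N/N_{\ge j}$. Thus there is exactly one quotient with $\theta=0$ for each $j\le k$.
\end{proof}

\begin{lemma}\label{lemm::obstruction}
\begin{enumerate}
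\item A lift of length $2$ at $p$ exists if and only if $T_2(p)=0$.
\item Suppose that $W=W_1+W_3$, so that $\Lambda$ is graded by the parity of the degree. If there is a $\bZ/2$-graded lift of length $3$ at $p$ whose layers have alternating parities, then $T_3(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $(\sigma,\tau)=(1,0)$. Write $\partial_d=(\partial_{d^s},\partial_{d^t})$ and $\rho=\partial_dW_1$. We regard $\rho$ as a function of the matrices $a_i,b_i^l,c_i$, and denote its differential at $O_p$ by $D\rho$. The trace pairs the values of $\rho$ with pairs $d=(d^s,d^t)$ of endomorphisms of $V$, and $\langle d,\rho\rangle=\tr W_1$.

It follows that $d$ annihilates the image of $D\rho$ if and only if $O_p$, completed by $d$, satisfies the relations $\partial_aW_1=\partial_bW_1=\partial_cW_1=0$. These relations say that $d^t=0$ and that $d^s$ preserves the four lines $\bC v_i$. Hence the image of $D\rho$ is the hyperplane annihilated by $\tilde d=(\mathrm{id},0)$.

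Let $E$ be a lift of length $j\in\{2,3\}$, and split its filtration linearly. In case (2), choose a splitting compatible with parity. The arrows $a,b,c$ then have no components between adjacent layers. In both cases, let $\xi$ be their components from the first layer to the last. The corresponding component of the relation $\partial_dW=0$ reads
\begin{equation}\label{eq::xi}
D\rho(\xi)+(\partial_dW_j)(\tO_p)=0 .
\end{equation}
Since $\langle\tilde d,(\partial_dW_j)(\tO_p)\rangle=jT_j(p)$, this equation has a solution if and only if $T_j(p)=0$. This proves (2) and the necessity in (1).

Conversely, a solution $\xi$ for $j=2$ defines a representation $E_\xi$ with two layers which satisfies $\partial_dW=0$. The other cyclic derivatives of $W$ have only terms of positive degree. They act on $E_\xi$ as they do on $L_p/z^2L_p$, that is, by zero. So $E_\xi$ is a lift of length $2$.
\end{proof}

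\subsection{Proof of Theorem \ref{theo::faces}}

\emph{Step 1: the general presentation.} Suppose that $T_2$ is not identically zero. A general presentation of weight $g$ then lies over a point $p$ with $T_2(p)\ne0$, at which there is no lift of length $2$. By Lemma \ref{lemm::lifts}, its cokernel $M$ is finite-dimensional and $F_M^\theta=1+y^\delta$.

\emph{Step 2: one special presentation.} Fix a point $p$ with $\ell=t$. Let $W_3$ be the cycle of degree $3$ which runs through $a_1$, $a_2$ and $a_3$ in turn and has all superscripts equal to $s$. Then $T_3(p)$ is a non-zero multiple of $\alpha_2(\gamma_1)\alpha_3(\gamma_2)\alpha_1(\gamma_3)$, so $T_3(p)\ne0$.

Take $W=W_1+W_3$, and let $M^\circ$ be the cokernel of $f_p$ over its Jacobian algebra. It is $\bZ/2$-graded, and so is its filtration. By Lemmas \ref{lemm::lifts} (1) and \ref{lemm::obstruction} (2), it has finite dimension $r$. Its largest quotient with $\theta=0$ is canonical, hence $\bZ/2$-graded. That quotient therefore has length at most $2$, and $M^\circ$ has no quotient of dimension vector $3\delta$.

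\emph{Step 3: varying the potential.} Keep the same point $p$. Let $\cW$ be the affine space of potentials $W_1+W_2+\cdots$ with $T_2(p)=0$. Let $\cZ$ be the set of triples $(W,\xi,f)$ such that:
\begin{itemize}
\item $W\in\cW$, and $\xi$ solves \eqref{eq::xi} for $j=2$;
\item $f$ is the sum of $f_p$ and of linear combinations of paths of positive degree;
\item the map $P_0\otimes V\to E_\xi$ which identifies $V$ with the first layer at $0$ vanishes on the image of $f$.
\end{itemize}
We truncate $W$ and $f$ in a degree larger than $r+3$, so that all these spaces are finite-dimensional. The conditions are affine-linear in $(W,\xi,f)$, so $\cZ$ is an affine space.

The projection $\cZ\to\cW$ is surjective. Indeed, $\xi$ exists by Lemma \ref{lemm::obstruction}. The elements defining $f_p$ are sent into the second layer of $E_\xi$. That layer is spanned by paths of degree $1$ applied to $V$, so we can correct $f_p$ by terms of degree $1$.

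For a triple in $\cZ$, the cokernel $M'$ of $f$ maps onto $E_\xi$. Consider the conditions that $\dim M'\le r$ and that $M'$ has no quotient of dimension vector $3\delta$. The first is open, and so is the second, because Grassmannians of quotients are projective. Both hold at the triple $(W_1+W_3,0,f_p)$ of Step 2. Wherever they hold, Lemma \ref{lemm::lifts} gives $F^\theta_{M'}=1+y^\delta+y^{2\delta}$. So such a module $M'$ exists for all $W$ in a dense open subset of $\cW$.

The hypothesis of Step 1 also holds on a dense open subset of $\cW$. To see this, take for $W_2$ the cycle through $a_1$ and $a_2$ with all superscripts equal to $t$. Its trace is $\alpha_1(\gamma_2)\alpha_2(\gamma_1)\tau^4$, which vanishes at $p$ but not identically.

\emph{Step 4: conclusion.} For fixed $v_1,\dots,v_4$ and any potential, $T_2$ is a binary quartic form in $(\sigma,\tau)$. It has a zero, which $\SL_2$ moves to $(1,0)$. Hence every potential whose four bilinear forms are non-degenerate is carried into $\cW$ by a linear change of arrows. So the action of these linear changes on $\cW$ gives a dominant morphism to the space of all truncated potentials. The conclusion of the theorem is invariant under such changes, and it therefore holds for a general potential. \qed

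\section{Generic characters and their Newton polytopes}\label{sect::generic}

In this section, $(Q,W)$ is any quiver with potential without loops or $2$-cycles.

\subsection{The cluster character}
A system of geometric coefficients is an $m\times n$ integer matrix $\tB$ whose first $n$ rows form $B$. Put $\hat y^e=x^{\tB e}$. Let $\gamma\in\bZ^m$, and let $g$ consist of its first $n$ coordinates. To a presentation of weight $g$ with finite-dimensional cokernel $M$, we attach the character
\[
x^\gamma F_M(\hat y)\ \in\ \bC[x_1^{\pm1},\dots,x_m^{\pm1}].
\]
The \emph{Caldero--Chapoton algebra} is the linear span of all these elements. When $g$ is finite, the \emph{generic character} $C_\gamma$ is the value taken at a general presentation. For $m=n$, these are the objects of \cite{CLS}. For $m>n$, the frozen variables are invertible.

If $W$ is non-degenerate, then all characters lie in the upper cluster algebra. This follows from the mutation rule for $F$-polynomials of \cite{DWZ10}; see \cite[Section 7]{CLS} and \cite{GLFS}.

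\subsection{Families of semistable subquotients}
Fix $\theta\in\bR^n$. Let $M$ be the cokernel of a general presentation $f:P'\to P$ of finite weight $g$, and let $U$, $U^+$ and $N$ be as in section \ref{sect::extremal}. Put
\[
u=\dimv U,\qquad \nu=\dimv N,\qquad h=g+Bu .
\]

\begin{lemma}\label{lemm::dimension}
The variety of $\Lambda$-modules of dimension vector $\nu$ has dimension at least $\dim\GL_\nu+h\cdot\nu$ at $N$.
\end{lemma}

\begin{proof}
We take presentations modulo a high power of $\fm$. On a dense open set of presentations, the sequences $M\to U^+\to U$ form a flat family, since $U$ and $U^+$ are the only quotients with their dimension vectors. We obtain Kodaira--Spencer maps
\[
\kappa_{U^+}:\Hom(P',P)\to\Ext^1(U^+,U^+),\qquad \kappa_N:\Hom(P',P)\to\Ext^1(N,N).
\]
The orbits of the members of the family sweep out a set of dimension at least $\dim\GL_\nu-\eend(N)+\rk\kappa_N$. It thus suffices to show that $\rk\kappa_N-\eend(N)\ge h\cdot\nu$.

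Let $X$ be $U$ or $U^+$. By \eqref{eq::vanishing}, we have $\Hom(U^+,X)=\Hom(M,X)$, and $\Ext^1(U^+,X)$ embeds into $\Ext^1(M,X)\subset\cE(f,X)$. For $X=U$, formula \eqref{eq::E} gives
\begin{equation}\label{eq::one}
\ext^1(U^+,U)-\hom(U^+,U)\le g\cdot u .
\end{equation}
For $X=U^+$, the composite of $\kappa_{U^+}$ with this embedding is, up to sign, the natural map
\[
\Hom(P',P)\to\Hom(P',U^+)\to\cE(f,U^+).
\]
This map is surjective. Therefore $\kappa_{U^+}$ is surjective, the embedding is an isomorphism, and
\begin{equation}\label{eq::two}
\ext^1(U^+,U^+)-\eend(U^+)=g\cdot(u+\nu).
\end{equation}

Since $\Hom(N,U)=0$, we have $\Hom(N,U^+)=\End(N)$. So the sequence $0\to N\to U^+\to U\to0$ yields an exact sequence
\begin{multline*}
0\to\Hom(U,U^+)\to\End(U^+)\to\End(N)\\
\to\Ext^1(U,U^+)\to\Ext^1(U^+,U^+)\xrightarrow{\ \pi\ }\Ext^1(N,U^+).
\end{multline*}
The inclusion $N\subset U^+$ deforms with $f$, so $\pi\circ\kappa_{U^+}$ factors through $\kappa_N$. Hence $\rk\kappa_N\ge\rk\pi$, and by \eqref{eq::two},
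\[
\rk\kappa_N-\eend(N)\ \ge\ g\cdot(u+\nu)-\big(\ext^1(U,U^+)-\hom(U,U^+)\big).
\]
By \eqref{eq::euler} and \eqref{eq::one}, the last bracket is at most $g\cdot u-\nu\cdot Bu$. So the right-hand side is at least $h\cdot\nu$.
\end{proof}

\subsection{Crossing a wall}
Let $g'$ be a second finite weight. Define $M'$, $K'$, $U'$, $N'$ and $h'$ in the same way, for the same $\theta$.

\begin{lemma}\label{lemm::wall}
Suppose that the lattice $\{e\in\bZ^n\mid\theta\cdot e=0\}$ has rank at most one. If $h=h'$, then $\dimv N=\dimv N'$.
\end{lemma}

\begin{proof}
The two dimension vectors are proportional. Suppose, for a contradiction, that $\dim N>\dim N'$.

Let $\Gamma$ be the complete Ginzburg dg algebra of $(Q,W)$, and put $\Gamma_i=\Gamma e_i$. We use the following facts from \cite{KY}. The algebra $\Gamma$ lies in non-positive degrees, and $H^0\Gamma=\Lambda$. Finite-dimensional modules belong to $\per\Gamma$ and satisfy $3$-Calabi--Yau duality. The standard resolutions of the simple modules give $[U]=\sum_i(Bu)_i[\Gamma_i]$ in $K_0(\per\Gamma)$.

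Lift $f$ to a morphism between sums of the $\Gamma_i$, and let $X$ be its cone, so that $H^0X=M$. Complete the map $X\to U$ to a triangle $Y\to X\to U\to\Sigma Y$. Then $Y$ has no cohomology in positive degrees, $H^0Y=K$, and $[Y]=-\sum h_i[\Gamma_i]$. Define $Y'$ in the same way. Since $h=h'$, we have $[Y]=[Y']$.

Let $E$ be a semistable module. Then $\Hom(Y,E)=\Hom(K,E)$, and $\Hom(Y,\Sigma^jE)$ vanishes for $j<0$. For $j\ge2$, it equals $\Hom(U,\Sigma^{j+1}E)$. This is zero for $j\ge3$, and it is dual to $\Hom(E,U)=0$ for $j=2$.

Choose a finite sum $G$ of copies of the $\Gamma_i$, with maps to $Y$ and to $Y'$ which are surjective on $H^0$. Form triangles $Z\to G\to Y\to\Sigma Z$ and $Z'\to G\to Y'\to\Sigma Z'$. By the previous paragraph, $\RHom(Z,E)$ is concentrated in degree $0$ for every semistable $E$, and its dimension is $\dim\Hom(G,E)+h\cdot\dimv E$. The same holds for $Z'$.

Let $\cM$ be the moduli space of pairs $(E,\varphi)$, where $E$ is a semistable $\Lambda$-module of dimension vector $\nu$, and the image of $\varphi:G\to E$ is contained in no proper semistable submodule. It is a closed subvariety of a framed moduli space of J.~Engel and M.~Reineke \cite{ER}; see also \cite{King}. It is the quotient of the variety of such pairs by a free action of $\GL_\nu$, and it carries a universal family $\cN$. It is projective, because all finite-dimensional $\Lambda$-modules are nilpotent.

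The perfect complexes $\cV=\RHom(Z,\cN)$ and $\cV'=\RHom(Z',\cN)$ are vector bundles on $\cM$. They have the same class in $K$-theory, since $[Z]=[Z']$. Restricting the universal map $\varphi$ to $Z$ and to $Z'$ gives a section of each bundle.

The section of $\cV$ vanishes at $(E,\varphi)$ exactly when $\varphi$ factors through a map $K\to E$. The image of such a map has $\theta\le0$ as a quotient of $K$, and $\theta\ge0$ as a submodule of $E$. So the image is semistable, and it must be all of $E$. Thus the zeros of the section are the semistable quotients of $K$ with dimension vector $\nu$. There is exactly one, namely $N$. In the same way, the section of $\cV'$ has no zero, since $\dim N'<\dim N$.

By Lemma \ref{lemm::dimension}, some irreducible component $\cM_0$ of $\cM$ through the unique zero has dimension at least
\[
\dim\Hom(G,N)+h\cdot\nu=\rk\cV .
\]
As the zero is isolated, this is an equality. The top Chern class of $\cV$ then has positive degree on $\cM_0$ \cite[Proposition 14.1]{Fulton}. But it equals the top Chern class of $\cV'$, which is zero. This is a contradiction.
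\end{proof}

\subsection{Proof of Theorem \ref{theo::vertices}}
Suppose that $g+Bu(g)=g'+Bu(g')$, and let $M$ and $M'$ be general cokernels of weights $g$ and $g'$. Put $\theta_t=\theta+t(1,\dots,1)$ for $t\ge0$, and write $|e|$ for the sum of the coordinates of $e$.

If $e,e'\in\bZ^n$ are non-zero and orthogonal to $\theta_t$, then $|e|$ and $|e'|$ are non-zero, and $\theta$ is orthogonal to $|e'|e-|e|e'$. So $e$ and $e'$ are proportional. Hence Lemma \ref{lemm::wall} applies to every $\theta_t$.

The quotients of $M$ and $M'$ which maximize $\theta_t$ change at finitely many values of $t$. At such a value, they pass from $U$ and $U'$ to $U^+$ and $U'^+$. By Lemma \ref{lemm::wall}, the equality $g+B\,\dimv U=g'+B\,\dimv U'$ survives each change. For large $t$, it reads $g+B\,\dimv M=g'+B\,\dimv M'$. Lemma \ref{lemm::top} now gives $g=g'$. \qed

\medskip

For $\omega\in\bR^m$, the \emph{$\omega$-degree} of $x^\gamma$ is $\omega\cdot\gamma$. We call $\omega$ \emph{irrational} if its coordinates are linearly independent over $\bQ$. In that case, every non-zero Laurent polynomial has a unique \emph{leading monomial}, of largest $\omega$-degree.

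\begin{corollary}\label{coro::newton}
Suppose that $\tB$ has rank $n$.
\begin{enumerate}
\item For irrational $\omega$, the $C_\gamma$ have pairwise distinct leading monomials.
\item Let $z$ be a finite linear combination of generic characters. If $z$ and $C_\gamma$ have the same leading monomial for some irrational $\omega$, then the Newton polytope of $C_\gamma$ is contained in that of $z$.
\end{enumerate}
\end{corollary}

\begin{proof}
The vector $\theta=\tB^{T}\omega$ has coordinates linearly independent over $\bQ$, and the leading exponent of $C_\gamma$ is $\gamma+\tB u(g)$. By Theorem \ref{theo::vertices}, its first $n$ coordinates determine $g$. Hence the whole exponent determines $\gamma$. This proves (1).

By (1), leading monomials never cancel in a linear combination of generic characters. So $C_\gamma$ occurs in $z$. For the same reason, the $\omega'$-degree of $C_\gamma$ is at most that of $z$, for every irrational $\omega'$. Such vectors $\omega'$ are dense, and (2) follows.
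\end{proof}

\section{Proof of Theorem \ref{theo::main}}\label{sect::main}

Let $W$ be a general potential on $Q$, with Jacobian algebra $\Lambda$. The quotient of $\Lambda$ by the idempotents at the vertices outside $\Omega$ is the Jacobian algebra $\Lambda_\Omega$ of the restriction of $W$ to $\Omega$. This restriction is again general. Let $g$, $\theta$, $M$ and $M'$ be given by Theorem \ref{theo::faces}.

\begin{lemma}\label{lemm::extension}
Extend $g$ to a vector $\bar g\in\bZ^n$ whose entries outside $\Omega$ are sufficiently large. Then $M'$ is the cokernel of a presentation of weight $\bar g$ over $\Lambda$. Moreover, the general cokernel of weight $\bar g$ over $\Lambda$ is the general cokernel of weight $g$ over $\Lambda_\Omega$.
\end{lemma}

\begin{proof}
Let $X$ be a finite-dimensional cokernel of a presentation of weight $g$ over $\Lambda_\Omega$. Lift the presentation to $\Lambda$, and let $\widehat X$ be the new cokernel. The kernel of $\widehat X\to X$ is generated by the components of $\widehat X$ outside $\Omega$. By Nakayama's lemma, it is generated by the images of lifts of a basis of $X$ under the arrows leaving $\Omega$. Add these generators as relations, together with any number of zero relations. This presents $X$ with weight $\bar g$, and it applies in particular to $X=M'$ and to $X=M$.

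A general presentation of weight $\bar g$ reduces to a general presentation of weight $g$ over $\Lambda_\Omega$. So its cokernel maps onto a general cokernel of weight $g$. Its dimension is at most $\dim M$ by semicontinuity, so this map is an isomorphism.
\end{proof}

Regard $\delta$ as a dimension vector of $Q$, and put $Y=\hat y^\delta=x^{\tB\delta}$. At each vertex of $\Omega$, the sum of $\delta$ over the targets of the outgoing arrows equals its sum over the sources of the incoming ones. Thus $\tB\delta$ vanishes on $\Omega$.

Choose $\gamma\in\bZ^m$ which agrees with $g$ on $\Omega$ and is large elsewhere, so that Lemma \ref{lemm::extension} applies to both $\gamma$ and $\gamma'=\gamma+2\tB\delta$. Then
\[
C_\gamma=x^\gamma F_M(\hat y),\qquad C_{\gamma'}=Y^2C_\gamma,
\]
and the element
\[
z=x^\gamma F_{M'}(\hat y)-C_\gamma
\]
belongs to the Caldero--Chapoton algebra.

Since $\tB$ has full rank, there is $\omega_0\in\bR^m$ such that $\tB^T\omega_0$ agrees with $\theta$ on $\Omega$. By Theorem \ref{theo::faces}, the parts of largest $\omega_0$-degree of $z$ and of $C_{\gamma'}$ are
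\[
x^\gamma Y^2\qquad\text{and}\qquad x^\gamma(Y^2+Y^3),
\]
respectively. Choose an irrational $\omega$ close to $\omega_0$ for which $Y$ has negative degree. Then $z$ and $C_{\gamma'}$ have the same leading monomial $x^\gamma Y^2$. But the exponent of $x^\gamma Y^3$ lies in the Newton polytope of $C_{\gamma'}$ and not in that of $z$. By Corollary \ref{coro::newton}, $z$ is not a linear combination of generic characters.

If $W$ is non-degenerate, then $z$ lies in the upper cluster algebra. This proves the theorem. \qed

\subsection{Proof of Corollary \ref{coro::main}}
The kernel of the exchange matrix $B_\Omega$ of $\Omega$ is spanned by $2e_0+\sum_ie_{i'}$ and $2e_{0'}+\sum_ie_i$. Add two vertices to $\Omega$, one with a single arrow to $1$ and one with a single arrow to $1'$. Let $(e,\lambda,\lambda')$ be in the kernel of the new exchange matrix. Then $e$ vanishes at $1$ and $1'$, and $B_\Omega e=\lambda e_1+\lambda'e_{1'}$. Pairing this equation with the two vectors above gives $\lambda=\lambda'=0$, and then $e=0$. So the new matrix is invertible, and Theorem \ref{theo::main} applies without frozen variables. This proves (1).

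For (2), choose $\lfloor n/10\rfloor$ disjoint sets of ten vertices. For a uniformly random matrix, each of them carries a copy of $\Omega$ with a fixed positive probability, independently of the others. Principal coefficients always have full rank, so the claim follows. \qed

\subsection{An example with four vertices}
If we give up on the potential being general, the failure can be seen on uniserial modules.

\begin{example}\label{exam::small}
Let $Q$ be the oriented triangle $1\to2\to3\to1$ with three arrows $a,b,c$ on each side, together with one arrow $4\to3$. Its exchange matrix has determinant $9$. Take
\[
W=\sum(abc-acb)+a^6+c^9,
\]
where the sum runs over the three starting vertices, and $a^6$ and $c^9$ each denote a single cycle. The relations are
\[
[b,c]+2a^5=0,\qquad [c,a]=0,\qquad [a,b]+3c^8=0 .
\]
Consider presentations $P_2^2\to P_1$, of weight $g=(-1,2,0,0)$, and let $v$ be the generator of $P_1$.

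Impose $bv=cv=0$. By induction on $k$, the relations give $ba^kv=ca^kv=0$, and then $a^5v=0$. So the cokernel is uniserial of length $5$. Impose instead $av=bv=0$. Then $a$ and $b$ act by zero and $c^8v=0$, so the cokernel is uniserial of length $8$.

Modulo $\fm^5$, the relations say only that $a,b,c$ commute. So whenever the two imposed relations have independent linear parts, the cokernel is uniserial of length at least $5$. By semicontinuity, the general cokernel has length exactly $5$.

Here $\hat y_1\hat y_2\hat y_3=x_4$. Put
\[
z=x^g(1+\hat y_1+\hat y_1\hat y_2)=\frac{x_1^3+x_2^3+x_3^3}{x_1x_2}.
\]
The generic character is $C_g=(1+x_4)z$, and the module of length $8$ has character $(1+x_4+x_4^2)z$. Since $x_4$ is itself a character, the element
\[
z=(1+x_4+x_4^2)z-x_4C_g
\]
lies in the Caldero--Chapoton algebra. When all the $\hat y_j$ have negative degree, $z$ and $C_g$ have the same leading monomial $x^g$. By Corollary \ref{coro::newton}, $z$ is not in the span of the generic characters. Its formal expansion is the infinite sum $\sum_{k\ge0}(-1)^kC_{g+ke_4}$.
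\end{example}

\begin{remark}
In Example \ref{exam::small}, the general cokernel of weight $2g$ has dimension $4$, rather than $10$. Indeed, modulo $\fm^3$, a general presentation imposes $bv=Xav$ and $cv=X'av$ on a pair $v$ of generators, where $X$ and $X'$ are general $2\times2$ matrices. The relation $[b,c]=0$ then gives $[X,X']a^2v=0$, and $[X,X']$ is invertible. For finite-dimensional algebras, this kind of non-additivity of presentations is studied by G.~Bobi\'nski and J.~Schr\"oer in \cite{BS}.
\end{remark}

\end{document}
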